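\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Left approximate identities in $L(L^p)$]
{A short proof of the Johnson--Schechtman theorem on left approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Schechtman proved that, for $1\le p<\infty$, a non trivial closed ideal of
operators on $L^p(0,1)$ with a left approximate identity must be the ideal of compact
operators. We give a short proof that relies only on textbook facts. For $p=1$ the point is
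that $L^1$ is a quotient of $\ell^1$. For $1<p<\infty$ we use the normalized traces of an
operator on the levels of the Haar system.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(L^p)$ be the Banach algebra of bounded linear operators on the real or complex space
$L^p=L^p(0,1)$, $1\le p<\infty$. Ideals are two sided, and an ideal is {\sl non trivial} if it
is neither $\{0\}$ nor $L(L^p)$. Since $L^p$ has a basis, each non zero closed ideal contains
the ideal $\cK$ of compact operators. For $p=2$ there are no other non trivial closed ideals,
but there are at least $2^{\aleph_0}$ for $p=1$ \cite{jps} and $2^{2^{\aleph_0}}$ for the
remaining values of $p$ \cite{js1}. The following notion singles out $\cK$ among them.

\begin{dfn}
A {\sl left approximate identity} for an ideal $\cI$ is a net $(T_\alpha)$ in $\cI$, not
assumed bounded, such that $\|T_\alpha S-S\|\to0$ whenever $S\in\cI$. A {\sl right approximate
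identity} is defined in the same way with $ST_\alpha$ in place of $T_\alpha S$.
\end{dfn}

The partial sum projections of the Haar basis form a left approximate identity for $\cK$.
Answering a question of Phillips, Johnson and Schechtman \cite{js} showed that no other non
trivial closed ideal has one. (Right approximate identities in $L(L^1)$ behave differently; see
\cite{js} and \cite{nas}.) Their proof, the only one we know of, has three cases. For $p=1$ it
invokes results of Enflo and Starbird \cite{es} and of Rosenthal on operators that preserve a
copy of $L^1$. For $1<p<2$ it invokes a theorem of Andrew \cite{and} on perturbations of the
Walsh system, together with \cite[Theorem 9.1]{jmst} or an inspection of Andrew's proof. For
$p>2$ it invokes Andrew's theorem on perturbations of the Haar system, and it needs an operator
whose boundedness is derived from $H^1$--BMO duality and a factorization theorem for dyadic
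$H^p$.

The proof given here uses none of these results. The case $p=1$ takes a few lines, because
testing the approximate identity on a quotient map from $\ell^1$ onto $L^1$ forces it to converge
in norm to the identity. For $1<p<\infty$, both theorems of Andrew are replaced by one statement
about traces, which we prove from scratch, and the Hardy space theory is replaced by Bessel's
inequality and a trivial weak type estimate. Section \ref{left} contains the proof of the
theorem, apart from two propositions on traces that are proved in Section \ref{traces}.

Several ideas are borrowed. From \cite{js} we keep the plan of testing the approximate identity
on an operator with a large image, the use of the Dunford--Pettis property, and the use of the
approximate identity itself to factor the identity of $\ell^p$ when $p>2$. The case $p>2$ of
Proposition \ref{test} is in substance \cite[Proposition 2.3]{js}. Our proof of it imitates the
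classical proof of Paley's inequality for Fourier coefficients \cite[Chapter XII]{zyg}.
Proposition \ref{factor} is a streamlined form of the Enflo--Maurey construction \cite{mau}
(see also \cite{aeo} and \cite{and}). Signs are chosen by averaging, as in \cite{llm}, and limits
of level averages of the diagonal are used as in the work of Capon; see \cite{lmms} for an
account and for later developments.

\section{Ideals with a left approximate identity}\label{left}

We write $\ip fg=\int fg$ and take adjoints with respect to this pairing. The exponent
conjugate to $p$ is $q$. An operator $R$ {\sl factors through} $T$ if $R=ATB$ for some operators
$A$ and $B$. Apart from the Marcinkiewicz interpolation theorem, the background we need is the
following standard material; see \cite[Chapters 2, 5 and 6]{AK}.

\begin{itemize}
\item[(a)] Some operator $Q:\ell^1\to L^1$ maps the open unit ball onto the open unit ball.
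\item[(b)] The product of two weakly compact operators on $L^1$ is compact, and $\Id_{\ell^1}$
factors through every operator on $L^1$ that is not weakly compact.
\item[(c)] For $1<r<\infty$, $\Id_{\ell^r}$ factors through every non compact operator on
$\ell^r$. (This is the usual gliding hump argument.)
\item[(d)] For $1<p<\infty$, the Haar basis of $L^p$ is unconditional, $L^p$ has type
$\min(p,2)$, and $L^p$ contains complemented copies of $\ell^p$ and of $\ell^2$.
\end{itemize}

\begin{thm}[Johnson--Schechtman]\label{main}
For $1\le p<\infty$, a non trivial closed ideal $\cI$ in $L(L^p)$ that has a left approximate
identity is equal to $\cK$.
\end{thm}

\begin{proof}
Let $(T_\alpha)$ be a left approximate identity for $\cI$. We know that $\cK\subset\cI$. We
suppose that some $S\in\cI$ is not compact and show that $\Id\in\cI$, a contradiction.

Observe first that if the identity on a Banach space $X$ factors through a member of $\cI$, then
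\begin{equation}\label{obs}
\|T_\alpha U-U\|\to0\qquad\text{for every operator } U:X\to L^p.
\end{equation}
Indeed, if $\Id_X=AS_0B$ with $S_0\in\cI$, then $U=(UAS_0)B$ and $UAS_0\in\cI$.

\medskip\noindent
Case 1: $p=1$.

\medskip
If all members of $\cI$ were weakly compact, then $S=\lim T_\alpha S$ would be compact by (b).
So, by (b) again, \eqref{obs} holds for $X=\ell^1$. With $Q$ as in (a) we get
\[
\|T_\alpha-\Id\|=\|T_\alpha Q-Q\|\to0,
\]
and therefore $\Id\in\cI$.

\medskip\noindent
Case 2: $1<p<\infty$.

\medskip
Put $r=\max(p,2)$, so that the conjugate exponent is $s=\min(q,2)$. We show that \eqref{obs}
holds for $X=\ell^r$. Since $S^*$ is not compact, there is a weakly null sequence $(y_n)$ in
$L^q$ with $\inf\|S^*y_n\|>0$. Passing to a subsequence and perturbing, we may take $(y_n)$ to be
a bounded block sequence of the Haar basis. By (d), $\|\sum a_ny_n\|_q\le C\|(a_n)\|_s$, so
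$Vf=(\ip f{y_n})_n$ defines an operator $V:L^p\to\ell^r$. The operator $VS$ is not compact,
because its adjoint sends the unit vectors of $\ell^s$ to the vectors $S^*y_n$.

By (d) there are $W:\ell^r\to L^p$ and $P:L^p\to\ell^r$ with $PW=\Id_{\ell^r}$. As $WVS\in\cI$,
we have $(PT_\alpha W)VS\to VS$ in norm. Hence some $PT_\alpha W$ is not compact, and by (c)
$\Id_{\ell^r}$ factors through this $T_\alpha$. Thus \eqref{obs} holds for $X=\ell^r$.

Let $\cD_n$, $n\ge0$, be the set of dyadic intervals of length $2^{-n}$ in $[0,1)$. For
$J\in\cD_n$, let $h_J$ be $1$ on the left half of $J$, $-1$ on the right half, and $0$ elsewhere.
Define the {\sl normalized traces} of $R\in L(L^p)$ by
\[
\tau_n(R)=\sum_{J\in\cD_n}\ip{Rh_J}{h_J},
\]
and note that $\tau_n(\Id)=1$. Proposition \ref{test} below provides an operator
$U:\ell^r\to L^p$ such that $|\tau_n(R)|\le\|RU\|$ for all $R$ and $n$. Choose $\alpha$ with
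$\|(T_\alpha-\Id)U\|\le1/2$. Then $|\tau_n(T_\alpha)|\ge1/2$ for all $n$. By Proposition
\ref{factor} below, $AT_\alpha B-\Id$ is compact for some $A,B\in L(L^p)$. Since
$\cK\subset\cI$, it follows that $\Id\in\cI$.
\end{proof}

For $1<p<\infty$, taking adjoints maps $L(L^p)$ isometrically onto $L(L^q)$ and reverses
products. So, as in \cite{js}, we also have

\begin{cor}
For $1<p<\infty$, a non trivial closed ideal in $L(L^p)$ that has a right approximate identity
is equal to $\cK$.
\end{cor}

\section{Traces along the Haar system}\label{traces}

In the two propositions of this section $1<p<\infty$ and $r=\max(p,2)$. Both use the fact that,
for $\mathcal A\subset\cD_n$ and $R\in L(L^p)$,
\begin{equation}\label{ave}
\operatorname{Ave}\ip{Ru}{u}=\sum_{J\in\mathcal A}\ip{Rh_J}{h_J},
\end{equation}
where the average is over all functions $u=\sum_{J\in\mathcal A}\pm h_J$.

\begin{prp}\label{test}
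There is an operator $U:\ell^r\to L^p$ such that $|\tau_n(R)|\le\|RU\|$ for all $R\in L(L^p)$ and
all $n$.
\end{prp}

\begin{proof}
Let $\Omega_n$ be the finite set of all functions $u=\sum_{J\in\cD_n}\pm h_J$. They have
modulus one. If $p\le2$, identify $\ell^2$ with $L^2$ and let $U$ be the inclusion of $L^2$ in
$L^p$. Then $|\ip{Ru}u|\le\|RU\|$ for $u\in\Omega_n$, and \eqref{ave} finishes the proof.

Let $p>2$. On the countable set $\Omega=\bigcup_n\Omega_n$, let $\nu$ be the measure that
spreads mass $2^{-n}$ evenly over $\Omega_n$. We identify $\ell^p$ with $L^p(\nu)$. For
$g\in L^1$ put
\[
(\Phi g)(u)=2^n\ip ug\qquad(u\in\Omega_n).
\]
For $g\in L^2$, Bessel's inequality gives
\[
\int|\Phi g|^2\,d\nu=\sum_n2^n\sum_{J\in\cD_n}|\ip{h_J}g|^2\le\|g\|_2^2.
\]
Also $|\Phi g|\le2^n\|g\|_1$ on $\Omega_n$, so for $t>0$
\[
\nu\{|\Phi g|>t\}\le\sum_{n:\ 2^n\|g\|_1>t}2^{-n}\le2\|g\|_1/t.
\]
Thus $\Phi$ is of type $(2,2)$ and of weak type $(1,1)$. Since $1<q<2$, the Marcinkiewicz theorem
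\cite[Chapter XII]{zyg} says that $\Phi:L^q\to L^q(\nu)$ is bounded. Let $U=\Phi^*$.

For $J\in\cD_n$, let $\varepsilon_J(u)$ be the sign in front of $h_J$ in $u$ when $u\in\Omega_n$,
and let $\varepsilon_J=0$ off $\Omega_n$. Then $\int\varepsilon_J\,\Phi g\,d\nu=\ip{h_J}g$ for
all $g\in L^q$; that is, $U\varepsilon_J=h_J$. As $\varepsilon_J$ has norm $2^{-n/p}$ in
$L^p(\nu)$,
\[
|\ip{Rh_J}{h_J}|\le\|RU\|\,2^{-n/p}\,\|h_J\|_q=2^{-n}\|RU\|.
\]
Now sum over $J\in\cD_n$.
\end{proof}

\begin{prp}\label{factor}
If $T\in L(L^p)$ and $\tau_n(T)$ does not tend to $0$, then $ATB-\Id$ is compact for some
$A,B\in L(L^p)$.
\end{prp}

\begin{proof}
The functions $d_n=\sum_{J\in\cD_n}2^n\ip{Th_J}{h_J}1_J$ are bounded by $\|T\|$, and
$\int d_n=\tau_n(T)$. So, as $n$ runs through a suitable infinite set, to which $n$ is restricted
from now on, $d_n$ converges weakly in $L^2$ to a function $d$ with $\int d\ne0$. Multiplying $T$
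by a scalar, we may assume that $|\int d|>1$. Call a set $E$ {\sl good} if it is a finite union of
dyadic intervals and $|\int_Ed|>|E|$. In particular, $[0,1)$ is good.

Let $E$ be good. For large $n$, $E$ is a union of members of $\cD_n$ and $|\int_Ed_n|>|E|$. By
\eqref{ave} there is then a function $u_n=\sum_{J\in\cD_n,\,J\subset E}\pm h_J$ with
\[
|\ip{Tu_n}{u_n}|\ge\Big|\int_Ed_n\Big|>|E|.
\]
The $u_n$ are orthogonal and bounded by $1$, so $\ip{u_n}f\to0$ for every $f\in L^1$. The sets
$\{u_n=\pm1\}$ have measure $|E|/2$, and
\[
\int_{\{u_n=\pm1\}}d=\frac12\int_Ed\pm\frac12\ip{u_n}d\longrightarrow\frac12\int_Ed.
\]
Hence both of these sets are good when $n$ is large.

Number the Haar basis as usual: $h_0=1$, $h_1=h_{[0,1)}$, and $h_{2k}$, $h_{2k+1}$ have supports
$\{h_k=1\}$, $\{h_k=-1\}$ for $k\ge1$. We copy this tree with good sets. Start with $g_0=1$ and
$E_1=[0,1)$. At step $k\ge1$, let $g_k$ be one of the functions $u_n$ belonging to the good set
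$E_k$, with $n$ so large that $E_{2k}:=\{g_k=1\}$ and $E_{2k+1}:=\{g_k=-1\}$ are good and
\begin{equation}\label{off}
|\ip{Tg_j}{g_k}|+|\ip{Tg_k}{g_j}|\le2^{-k}\qquad(0\le j<k).
\end{equation}
This is possible because $Tg_j$ and $T^*g_j$ are in $L^1$. Each $E_k$ is split into two parts of
equal measure, so $(g_k)$ has the same joint distribution as $(h_k)$. Therefore $h_k\mapsto g_k$
extends to isometries $B:L^p\to L^p$ and $C:L^q\to L^q$, and
\[
\ip{C^*TBh_j}{h_k}=\ip{Tg_j}{g_k}\qquad(j,k\ge0).
\]

The biorthogonal functions $h_k^*=h_k/\|h_k\|_2^2$ satisfy $\|h_k^*\|_\infty\le k+1$. So, by
\eqref{off}, the off diagonal part of $C^*TB$,
\[
Nf=\sum_{j\ne k}\ip{Tg_j}{g_k}\,\ip f{h_j^*}\,h_k^*,
\]
is an absolutely convergent series of rank one operators, and hence is compact. What remains is
diagonal: $(C^*TB-N)h_k=\lambda_kh_k$, where
\[
|\lambda_k|=|\ip{Tg_k}{g_k}|/|E_k|>1\qquad(k\ge1).
\]
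By unconditionality there is $D\in L(L^p)$ with $Dh_0=0$ and $Dh_k=\lambda_k^{-1}h_k$ for
$k\ge1$. Then $D(C^*TB-N)-\Id$ has rank one, and we take $A=DC^*$.
\end{proof}

This completes the proof of Theorem \ref{main}. We end by noting that the same arguments recover
the refinements in \cite{js} in which the net is taken from outside $\cI$. Suppose only that
$T_\alpha\in L(L^p)$ and $\|T_\alpha S-S\|\to0$ for all $S\in\cI$. Then \eqref{obs} is still
valid, and in each of the following situations some $T_\alpha$ belongs to no non trivial closed
ideal.

If $p=1$ and $\cI$ contains an operator that is not weakly compact, then Case 1 gives
$\|T_\alpha-\Id\|\to0$.

If $1<p\le2$ and $S\in\cI$ is not compact, then the operator $VS$ of Case 2 maps some bounded
sequence onto a sequence equivalent to the unit vector basis of $\ell^2$. Hence a member of $\cI$
maps this bounded sequence onto the Walsh system. Since $\tau_n(R)$ is the average of
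$\ip{Rw}w$ over the $2^n$ Walsh functions $w$ in $\Omega_n$, we get
$\sup_n|\tau_n(T_\alpha)-1|\to0$, and Proposition \ref{factor} applies.

If $p>2$ and $S\in\cI$ is not strictly singular, then $\Id_{\ell^p}$ or $\Id_{\ell^2}$ factors
through $S$, because every infinite dimensional closed subspace of $L^p$ contains a copy of
$\ell^p$ or $\ell^2$ that is complemented in $L^p$ \cite{KP}. In the first case we finish as in
Case 2. In the second we do the same with the operator $U$ that sends the unit vectors of
$\ell^2$ to the functions $h_J/\|h_J\|_p$. It is bounded by (d), and it too satisfies
$|\tau_n(R)|\le\|RU\|$.

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach space theory}, 2nd ed.,
Graduate Texts in Mathematics 233, Springer, 2016.

\bibitem{aeo} D.~Alspach, P.~Enflo and E.~Odell, On the structure of separable $\mathcal L_p$
spaces $(1<p<\infty)$, \emph{Studia Math.} 60 (1977), 79--90.

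\bibitem{and} A.~D.~Andrew, Perturbations of Schauder bases in the spaces $C(K)$ and $L^p$,
$p>1$, \emph{Studia Math.} 65 (1979), 287--298.

\bibitem{es} P.~Enflo and T.~W.~Starbird, Subspaces of $L^1$ containing $L^1$,
\emph{Studia Math.} 65 (1979), 203--225.

\bibitem{jmst} W.~B.~Johnson, B.~Maurey, G.~Schechtman and L.~Tzafriri, Symmetric structures in
Banach spaces, \emph{Mem. Amer. Math. Soc.} 19 (1979), no.~217.

\bibitem{jps} W.~B.~Johnson, G.~Pisier and G.~Schechtman, Ideals in $L(L_1)$,
\emph{Math. Ann.} 376 (2020), 693--705.

\bibitem{js1} W.~B.~Johnson and G.~Schechtman, The number of closed ideals in $L(L_p)$,
\emph{Acta Math.} 227 (2021), 103--113.

\bibitem{js} W.~B.~Johnson and G.~Schechtman, Approximate identities for ideals in $L(L^p)$,
arXiv:2402.13438.

\bibitem{KP} M.~I.~Kadec and A.~Pe\l czy\'nski, Bases, lacunary sequences and complemented
subspaces in the spaces $L_p$, \emph{Studia Math.} 21 (1962), 161--176.

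\bibitem{llm} N.~J.~Laustsen, R.~Lechner and P.~F.~X.~M\"uller, Factorization of the identity
through operators with large diagonal, \emph{J. Funct. Anal.} 275 (2018), 3169--3207.

\bibitem{lmms} R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht, Multipliers on
bi-parameter Haar system Hardy spaces, arXiv:2310.13089.

\bibitem{mau} B.~Maurey, Sous-espaces compl\'ement\'es de $L^p$, d'apr\`es P.~Enflo,
\emph{S\'eminaire Maurey--Schwartz} 1974--1975, Exp.~III.

\bibitem{nas} A.~B.~Nasseri, Large ideals in $\mathcal B(L^1(0,1))$, arXiv:2609.18348.

\bibitem{zyg} A.~Zygmund, \emph{Trigonometric series}, Vol.~II, 2nd ed., Cambridge University
Press, 1959.

\end{thebibliography}

\end{document}
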